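\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\ot}{\otimes}\newcommand{\fp}{\mathfrak p}
\newcommand{\KC}{\mathcal K}\newcommand{\OC}{\mathcal O}\newcommand{\PC}{\mathcal P}
\newcommand{\HH}{\mathsf H}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}\DeclareMathOperator{\gdim}{gdim}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\begin{abstract}
We categorify the Geck--Lambropoulou invariant of links in the solid torus, keeping all four of its variables independent. The result is a link homology with five gradings, defined over any field of characteristic two. We use the degenerate realization of type $B$ found by Antor and Elias. Its bigrading accounts for the two parameters of the Hecke algebra. It also allows us to lift the elementary symmetric polynomials in the Jucys--Murphy elements to complexes which commute with all braids, and these account for the two parameters of the Markov trace.
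\end{abstract}

\title{Link homology in the solid torus, and Markov traces with unequal parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Links in the solid torus are closures of braids of type $B$. Lambropoulou \cite{La} and Geck--Lambropoulou \cite{GL} used this to define a HOMFLYPT invariant $X$ of such links. It has four variables: two parameters of the Hecke algebra, and two parameters of a Markov trace.

The ordinary HOMFLYPT polynomial is categorified by Khovanov--Rozansky homology \cite{KR}, which is the Hochschild homology of Rouquier complexes \cite{Kh}. The same recipe works in type $B$ \cite{Ro2,WW}, but it reaches only a two-variable specialization of $X$. Soergel bimodules have a single grading, so the Hecke parameters must be equal, and Hochschild homology picks out one particular trace. To our knowledge the categorification of $X$ itself has remained open. We solve this problem here. In summary:
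\begin{itemize}
\item In a bigraded Hecke category of type $B$, we construct complexes which categorify the elementary symmetric polynomials in the Jucys--Murphy elements, and which commute with Rouquier complexes.
\item We use them to define a quintuply graded homology of braids, and prove that it is an invariant of links in the solid torus.
\item We prove that its Euler characteristic is $X$, with no relation among the four variables.
\item The difference of two of the gradings bounds from below how often a braid must go around the solid torus.
\end{itemize}

\subsection{The Geck--Lambropoulou invariant}\label{subsec:GL}

Let $W_n$ be the Weyl group of type $B_n$, with simple reflections $s_0,\dots,s_{n-1}$ and $m_{s_0s_1}=4$. Let $\Br_n$ be its braid group, with generators $\sigma_0,\dots,\sigma_{n-1}$. We use the following form of the Alexander and Markov theorems \cite{La}; see \cite{Di} for a recent survey. Every oriented link in the solid torus is the closure of some $\beta\in\Br_n$ with $n\ge1$. Two closures are isotopic if and only if the braids are related by conjugations and by the moves $\beta\leftrightarrow\beta\sigma_n^{\pm1}\in\Br_{n+1}$.

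Let $v_0,v_1$ be independent variables. Set $v_s=v_0$ for $s=s_0$ and $v_s=v_1$ for the other simple reflections. Let $v_w$ be the product of the $v_s$ along a reduced expression of $w$, and put $\xi_i=v_i^{-1}-v_i$ for $i=0,1$. The Hecke algebra $H_n$ has the standard basis $\{\delta_w\}$ over $\Z[v_0^{\pm1},v_1^{\pm1}]$, with
\[ \delta_s^2=1+(v_s^{-1}-v_s)\delta_s. \]
We write $\delta_i=\delta_{s_i}$, and map $\Br_n$ to $H_n$ by $\sigma_i\mapsto\delta_i$. Set
\[ t'_n=\delta_n\cdots\delta_1\,\delta_0\,\delta_1^{-1}\cdots\delta_n^{-1}\in H_{n+1}. \]
For any $z$ and $y$ there is a unique trace $\tr$ on $\bigcup_nH_n$ with $\tr(1)=1$, $\tr(\delta_0)=y$, and
\begin{equation}\label{eq:GL}
\tr(h\delta_n)=z\tr(h),\qquad \tr(ht'_n)=y\tr(h)\qquad (h\in H_n,\ n\ge1),
\end{equation}
see \cite{La,GL}. Let $\omega(\beta)$ be the exponent sum of $\sigma_1,\dots,\sigma_{n-1}$ in $\beta\in\Br_n$. The invariant is
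\begin{equation}\label{eq:X}
X(\beta)=(z\sqrt\lambda)^{1-n}\,\sqrt\lambda^{\,\omega(\beta)}\,\tr(\beta),\qquad \lambda=\frac{z-\xi_1}{z}.
\end{equation}

We change variables by
\begin{equation}\label{eq:zy}
z=\frac{ab\,\xi_1}{1+ab},\qquad y=\frac{a+b+ab\,\xi_0}{1+ab}.
\end{equation}
Nothing is lost, since $ab$ and $a+b$ can be recovered from $z$ and $y$. Note that $\lambda=-1/ab$.

\subsection{The homology}

We record $\Z^2$-degrees as monomials in $v_0,v_1$, and write $\gdim$ for graded dimension.

\begin{thm}\label{thm:main}
Let $\Bbbk$ be a field of characteristic $2$. To each $\beta\in\Br_n$ one can attach $\Z^2$-graded $\Bbbk$-vector spaces $\HH^{i,k,l}(\beta)$, for $i\in\Z$ and $0\le k,l\le n$. They are finite-dimensional in each degree, and almost all are zero. Record $i,k,l$ by the variables $T,a,b$, and put
\[ \nu(\beta)=v_1^{\,n-1}\,(ab)^{-(n-1+\omega(\beta))/2}\;T^{-(n-1-\omega(\beta))/2}. \]
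\begin{enumerate}
\item The quintuply graded space $\bigoplus\HH^{i,k,l}(\beta)$, shifted by $\nu(\beta)$, depends up to isomorphism only on the isotopy class of the closure of $\beta$ in the solid torus.
\item Let $\PC(\beta)=\nu(\beta)\sum T^ia^kb^l\gdim\HH^{i,k,l}(\beta)$. Set $T=-1$ and $\sqrt\lambda=T^{1/2}(ab)^{-1/2}$. Then, with $z$ and $y$ as in \eqref{eq:zy},
\[ \PC(\beta)=\frac{1+ab}{(1-v_1^2)(1-v_0^2)^2}\;X(\beta). \]
\end{enumerate}
\end{thm}

The prefactor is the value of the unknot. The homology is defined in \S\ref{sec:link}, where we prove (1). We prove (2) in \S\ref{sec:euler}.

\subsection{Why a degenerate realization?}

Antor and Elias \cite{AE} observed that in characteristic $2$ one may set \emph{both} Cartan entries between $s_0$ and $s_1$ equal to zero. The Hecke category is still well-defined, the two conjugacy classes of reflections can be given independent degrees, and the Grothendieck ring becomes $H_n$ with unequal parameters. This is our starting point, and it supplies $v_0$ and $v_1$.

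We use the same degeneration a second time. In this realization the sign changes in $W_n$ act trivially on the variables $x_1,\dots,x_n$. The equivariant cohomology of the Grassmannian of $k$-planes in $n$-space can therefore be viewed as a bimodule $E_k$, with its fixed points placed at the products of $k$ sign changes. This bimodule commutes with Rouquier complexes for an elementary reason. It is not a Soergel bimodule, but we show that it has a finite resolution $P_k$ by Bott--Samelson objects. If $F(\beta)$ is the Rouquier complex of $\beta$, our homology is the cohomology of
\begin{equation}\label{eq:def}
\Hom^\bullet\bigl(R,\;F(\beta)\ot P_k\ot P_l\bigr).
\end{equation}
No Hochschild homology is taken. The indices $k$ and $l$ supply $a$ and $b$.

\subsection{Earlier work}

The constructions of Rouquier \cite{Ro2} and Webster--Williamson \cite{WW} categorify Gomi's trace \cite{Go}, which is the case $v_0=v_1$, $y=z$. Rose and Tubbenhauer \cite{RT} treat links in handlebodies by coloring the cores and working in type $A$; they obtain a triply graded theory for each coloring. The annular homology of Queffelec and Rose \cite{QR} concerns braid closures which run around the annulus in one direction.

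The idea of replacing the $k$-th Hochschild degree by the $k$-th elementary symmetric function of Jucys--Murphy braids comes from type $A$ \cite{GNR,BT}, and our treatment of stabilization is related to the Serre duality of \cite{GHMN}. Tolmachov and Zhylinskyi \cite{TZ} expressed Markov traces of type $B$ through Jucys--Murphy elements. Proposition \ref{prop:trace} is a formula of this kind, and we claim no novelty for it. The complexes $P_k$ are analogues of Gaitsgory's central sheaves \cite{Ga,El}.

We describe the Hecke category by bimodules with a decomposition indexed by the group, following Abe \cite{Abe}. Our arguments with support filtrations follow the pattern of Soergel \cite{So} and Fiebig \cite{Fi}. That Rouquier complexes resolve standard bimodules is due to Rouquier \cite{Ro1} and Libedinsky--Williamson \cite{LW}. Since our realization is far from faithful, and since $E_k$ is not a Soergel bimodule, we prove what we need directly.

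\begin{rem}
Characteristic $2$ is essential to the construction, and we make no claim in other characteristics. We do not address functoriality. We expect that a link contained in a ball gives Khovanov--Rozansky homology over $\Bbbk$, tensored with a polynomial ring, but we do not prove this.
\end{rem}

\section{Lattices for the degenerate realization}

\subsection{The realization}

We view $W=W_n$ as the group of signed permutations. Let $t_i$ change the sign of $i$, so that $t_1=s_0$ and $t_{i+1}=s_it_is_i$. For $I\subset\{1,\dots,n\}$ put $t_I=\prod_{i\in I}t_i$. The reflections are the $t_i$ together with, for each $i<j$, two reflections $(i,j)$ and $(i,-j)$ whose product is $t_it_j$. In $W_{n+1}$ the element $t_{n+1}$ commutes with $W_n$, and
\begin{equation}\label{eq:lengths}
\ell(wt_{n+1})=\ell(w)+\ell(t_{n+1})\quad(w\in W_n),\qquad v_{t_{n+1}}=v_0v_1^{2n}.
\end{equation}

Let $\Bbbk$ have characteristic $2$, and let
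\[ R=\Bbbk[x_1,\dots,x_n,\alpha,\varpi],\qquad \deg x_i=v_1^2,\quad \deg\alpha=\deg\varpi=v_0^2. \]
For $i\ge1$, the reflection $s_i$ swaps $x_i$ with $x_{i+1}$ and fixes the other variables. The reflection $s_0$ acts by the automorphism $\theta$ which sends $\varpi$ to $\varpi+\alpha$ and fixes the other variables. Thus $W$ acts through $S_n\times\Z/2$. The \emph{root} $\alpha_r$ of a reflection $r$ is $x_i+x_j$ if $r=(i,\pm j)$, and is $\alpha$ if $r=t_i$. We have $w(\alpha_r)=\alpha_{wrw^{-1}}$. This is a $2$-adapted realization in the sense of \cite{AE}, with its bigrading.

For a graded object $M$ and a monomial $v$, we write $vM$ for $M$ with all degrees multiplied by $v$.

\subsection{Lattices}

Let $Q$ be the fraction field of $R$. Let $R_w$ be the bimodule $R$ with right action $m\cdot f=w(f)m$.

\begin{defn}
A \emph{lattice} is a graded sub-bimodule $M$, of full rank, in a finite direct sum of shifted bimodules $R_w$. We require $M$ to be free as a left and as a right $R$-module. The decomposition $Q\ot_RM=\bigoplus_{w\in W}M_w$ is part of the structure. Morphisms are degree-preserving bimodule maps which respect it.
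\end{defn}

Lattices form a monoidal category under $\ot=\ot_R$, where $M_x\ot N_y$ is placed at $xy$. We write $\Hom^\bullet$ for the sum of the morphism spaces over all shifts. For $Z\subset W$, let $\Gamma_ZM$ be the set of elements of $M$ whose components outside $Z$ vanish, and let $\pr_w$ be the projection to $M_w$. Using the Bruhat order, put
\[ \gr_wM=\pr_w(\Gamma_{\le w}M),\qquad \Gamma(M)=\gr_1M=\Hom^\bullet(R,M). \]
These are additive functors. If $M$ is a lattice for $W_n$, then $M[x_{n+1}]=M\ot_\Bbbk\Bbbk[x_{n+1}]$ is a lattice for $W_{n+1}$.

For a simple reflection $s$, let
\[ B_s=R\ot_{R^s}R=\{(f,g)\in R\oplus R_s\mid f\equiv g \bmod\alpha_s\}. \]
It has the left basis $(1,1),(\alpha_s,0)$. Hence for any lattice $M$,
\begin{equation}\label{eq:MB}
M\ot B_s=\{(m,m')\in M\times M\mid m-m'\in M\alpha_s\},
\end{equation}
where the $w$-component of $m'$ is placed at $ws$.

A \emph{Bott--Samelson lattice} is a finite direct sum of shifted tensor products of the $B_s$. Let $\KC=\KC_n$ be the bounded homotopy category of Bott--Samelson lattices. It contains
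\[ \nabla_s=v_s^{-1}\bigl[v_s^2R\xrightarrow{\ \iota\ }\underline{B_s}\bigr],\qquad
\Delta_s=v_s^{-1}\bigl[\underline{B_s}\to R\bigr],\qquad
C_s=v_s^{-1}\bigl[v_s^2R\xrightarrow{\alpha_s}\underline R\bigr]. \]
Here $\iota(1)=(\alpha_s,0)$, the middle differential is $(f,g)\mapsto f$, and the underlined term is in cohomological degree $0$. The identity of $B_s$ defines a chain map $\Delta_s\to\nabla_s$. Cancelling $B_s$ in its cone gives a distinguished triangle
\begin{equation}\label{eq:skein}
\Delta_s\to\nabla_s\to C_s\to.
\end{equation}

We use two standard facts in rank one \cite{Ro1,EMTW}: $B_s$ is left and right dual to a shift of itself, and $\Delta_s$ is inverse to $\nabla_s$ in $\KC$. Their proofs need only a linear polynomial $\gamma$ with $s(\gamma)=\gamma+\alpha_s$. We can take $\gamma=x_i$ for $s=s_i$, and $\gamma=\varpi$ for $s=s_0$. Since $\{1,s\}$ acts faithfully on $R$, all the bimodule maps involved are morphisms of lattices.

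\subsection{Local models}

Let $\fp$ be a prime of height one in $R$, and let $\OC=R_\fp$. Let $r_1,\dots,r_d$ be the reflections whose root lies in $\fp$, and let $W_\fp$ be the group they generate. There are three cases:
\begin{itemize}
\item $\fp=(x_i+x_j)$, and the reflections are $(i,j)$ and $(i,-j)$;
\item $\fp=(\alpha)$, and the reflections are $t_1,\dots,t_n$;
\item $\fp$ contains no root, and $d=0$.
\end{itemize}
In the first two cases all the $r_i$ have the same root $\pi$, which generates $\fp$.

In the ordinary root system of type $B_n$, the roots of $r_1,\dots,r_d$ are mutually orthogonal. Define $\varepsilon_i(x)\in\F_2$ to be $1$ if $r_ix<x$, and $0$ otherwise. By orthogonality, left multiplication by $r_i$ changes $\varepsilon_i$ and no other coordinate. So $(\varepsilon_1,\dots,\varepsilon_d)$ identifies each coset $W_\fp x$ with the cube $\F_2^d$. Raising a coordinate from $0$ to $1$ goes up in the Bruhat order.

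For an affine space $U$ over $\F_2$, let $A_U$ be the $\OC$-algebra of functions $U\to\OC$ generated by the functions $\pi f$, with $f\colon U\to\F_2\subset\OC$ affine. If $U$ is a point, then $A_U=\OC$.

\begin{defn}
A \emph{model} at $\fp$ is an $\OC$-module $A_U$, with its decomposition indexed by $U\subset W$, where $U$ is one of the following subsets of a coset $W_\fp x$:
\begin{itemize}
\item a face of the cube, of any dimension;
\item the diagonal $\{(0,0),(1,1)\}$, when $\fp=(x_i+x_j)$.
\end{itemize}
\end{defn}

Models have triangular bases. For a face $U$ and $u\in U$, let $b_u$ be the product of the functions $\pi(1+\varepsilon_i)$, over those $i$ for which $\varepsilon_i$ varies on $U$ and $\varepsilon_i(u)=0$. For the diagonal, do the same using only $i=1$. Since $(\pi\varepsilon_i)^2=\pi\cdot\pi\varepsilon_i$, the $b_u$ form a basis of $A_U$. The function $b_u$ is nonzero at $u$ and is supported on elements $\le u$. Consequently
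\begin{equation}\label{eq:triangular}
\Gamma_ZA_U=\bigoplus_{u\in U\cap Z}\OC b_u\qquad\text{for every Bruhat lower set }Z\subset W.
\end{equation}

\subsection{Good lattices}

A \emph{refinement} is a total order $\preceq$ on $W$ extending the Bruhat order. The \emph{layer} of $M$ at $w$ is $\pr_w(\Gamma_{\preceq w}M)$.

\begin{defn}
A lattice $M$ is \emph{good} if
\begin{enumerate}
\item[(G1)] for each $\fp$ of height one, $\OC\ot_RM$ is a direct sum of models, compatibly with the decomposition indexed by $W$;
\item[(G2)] for some refinement, all layers of $M$ are free left $R$-modules.
\end{enumerate}
\end{defn}

For example, each $R_w$ is good.

\begin{lemma}\label{lem:layers}
If $M$ is good, then its layer at $w$ is $\gr_wM$ for every refinement.
\end{lemma}

\begin{proof}
By (G1) and \eqref{eq:triangular}, the localization of a layer at a prime of height one does not depend on the refinement.

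Any two refinements are connected by swaps of adjacent incomparable elements. Suppose the layers are free for $\preceq$, and swap such a pair $x\prec y$. Let $N$ be the image of $\Gamma_{\preceq y}M$ in $M_x\oplus M_y$. The layer at $x$ changes from $N\cap M_x$ to $\pr_xN$. The layer at $y$ changes from $\pr_yN$ to $N\cap M_y$. The inclusion $N\cap M_x\subset\pr_xN$ is an equality at all primes of height one, and its source is free, so it is an equality. Since
\[ \pr_xN/(N\cap M_x)\cong\pr_yN/(N\cap M_y), \]
the layer at $y$ does not change either.

Finally, there is a refinement having $\{\le w\}$ as an initial segment.
\end{proof}

Fix a simple reflection $s$. The projection $W\to W/\{1,s\}$ preserves the Bruhat order, so we can fix a refinement in which every pair $x<xs$ is consecutive. For such a pair put $y=xs$ and $r=xsx^{-1}$, and let $N(M)$ be the image of $\Gamma_{\preceq y}M$ in $M_x\oplus M_y$. For good $M$ there is a natural exact sequence
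\begin{equation}\label{eq:N}
0\to\gr_xM\to N(M)\to\gr_yM\to0.
\end{equation}

\begin{prop}\label{prop:Bs}
Let $M$ be good.
\begin{enumerate}
\item The lattice $M\ot B_s$ is good, and naturally in $M$ we have
\[ \gr_y(M\ot B_s)\cong N(M),\qquad \gr_x(M\ot B_s)\cong\alpha_rN(M). \]
On $\gr_x$, the map $\mathrm{id}\ot\iota$ is $\alpha_r$ times the inclusion in \eqref{eq:N}.
\item If $ws>w$ whenever $M_w\ne0$, then $M\ot R_s$ is good.
\end{enumerate}
\end{prop}

\begin{proof}
We check (G1) first. Right multiplication by $\alpha_s$ acts on $M_w$ by the scalar $\alpha_{wsw^{-1}}$. It therefore preserves each model summand $A=A_U$ of $\OC\ot M$, and we may apply \eqref{eq:MB} to each summand separately. Choose $w\in U$.

Suppose $wsw^{-1}\notin W_\fp$. Then the scalars are units on $U$, so $A\alpha_s=A$ and $A\ot B_s=A\oplus(A\ot R_s)$. Right multiplication by $s$ takes the coset $W_\fp w$ to another coset without changing the coordinates $\varepsilon_i$. Hence $A\ot R_s$ is a model.

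Suppose $wsw^{-1}=r_i$. As $W_\fp$ is abelian, this holds throughout the coset, and all the scalars equal $\pi$. Then \eqref{eq:MB} gives
\[ A\ot B_s=A_{U\times\F_2}, \]
where $(u,c)$ is placed at $r_i^cu$. If $r_iU\ne U$, this is the model on the face $U\cup r_iU$. If $r_iU=U$, then $(u,c)\mapsto(r_i^cu,c)$ is an affine automorphism of $U\times\F_2$, and it identifies $A\ot B_s$ with $A\oplus A$. (This is where characteristic $2$ matters: affine functions are added inside $\OC$.) In the situation of (2), $\varepsilon_i$ vanishes on $U$. So $U$ is a face, and $A\ot R_s$ is the model on the face $r_iU$.

Now we check (G2). Put $N=N(M)$. It is free by \eqref{eq:N}. Right multiplication by $\alpha_s$ acts on $N$ as the scalar $\alpha_r$. Right multiplication by $\gamma$ acts on the two components by $x(\gamma)$ and $x(\gamma)+\alpha_r$. Thus $N$ is stable under the operators $(0,\alpha_r)$ and $(\alpha_r,0)$.

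The set $\{\preceq y\}$ is stable under right multiplication by $s$, so by \eqref{eq:MB}
\[ N(M\ot B_s)=\{(m,m')\in N\times N\mid m-m'\in\alpha_rN\}. \]
The component of $(m,m')$ at $x$ is $(m_x,m'_y)$, and its component at $y$ is $(m'_x,m_y)$. The latter differs from $m$ by an element of $(\alpha_r,0)N$, so it lies in $N$. Taking $m=m'$ shows that the layer at $y$ is all of $N$. If the component at $y$ vanishes, then $(m_x,m'_y)=m-m'\in\alpha_rN$. Every element $\alpha_rn$ arises in this way, from $m=(\alpha_r,0)n$ and $m'=(0,\alpha_r)n$. So the layer at $x$ is $\alpha_rN$. Both layers are free, and Lemma \ref{lem:layers} identifies them with $\gr_y$ and $\gr_x$. The claim about $\iota$ holds because $\mathrm{id}\ot\iota$ sends $m$ to $(m\alpha_s,0)$.

In the situation of (2), the layers of $M\ot R_s$ at $x$ and $y$ are $0$ and $\gr_xM$, which are free.
\end{proof}

In particular Bott--Samelson lattices are good, and so are their products with $R_w$ on the left.

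\section{Rouquier complexes}

\subsection{Resolutions}

All complexes are bounded. A chain map between complexes of good lattices is a \emph{layerwise quasi-isomorphism} if it induces a quasi-isomorphism on every $\gr_w$.

Let $M$ be any complex of lattices. We say that $P\in\KC$ \emph{represents} $M$ if there is a chain map $P\to M$ which induces a quasi-isomorphism on $\Hom^\bullet(B,-)$ for every Bott--Samelson lattice $B$. In that case $\Hom(Y,P)\cong\Hom(Y,M)$ in the homotopy category for all $Y\in\KC$, by induction on the length of $Y$. So $P$ is unique up to isomorphism in $\KC$. By duality, $Y\ot P$ represents $Y\ot M$ and $P\ot Y$ represents $M\ot Y$, for all $Y\in\KC$.

\begin{lemma}\label{lem:qis}
Let $f$ be a layerwise quasi-isomorphism. Then so is $f\ot\mathrm{id}_Y$ for every $Y\in\KC$. Moreover $f$ induces a quasi-isomorphism on $\Hom^\bullet(Y,-)$.
\end{lemma}

\begin{proof}
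Let $Z$ be the cone of $f$, so that each $\gr_wZ$ is acyclic. Then each $N(Z)$ is acyclic by \eqref{eq:N}, and each $\gr_w(Z\ot B_s)$ is acyclic by Proposition \ref{prop:Bs}. The first claim follows by iteration and by taking cones. For the second, $\Hom^\bullet(B,Z)=\gr_1(Z\ot B^\vee)$, and the dual $B^\vee$ of a Bott--Samelson lattice is a Bott--Samelson lattice.
\end{proof}

\begin{lemma}\label{lem:nabla}
Let $s$ be a simple reflection.
\begin{enumerate}
\item Let $M$ be good, with $ws>w$ whenever $M_w\ne0$. The map $M\ot\nabla_s\to v_s^{-1}M\ot R_s$ given by $(m,m')\mapsto m'$ is a layerwise quasi-isomorphism.
\item Let $Z$ be a complex of good lattices, and let $xs>x$. There is a left $R$-linear quasi-isomorphism $\gr_x(Z\ot\nabla_s)\to v_s\gr_{xs}Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:Bs} and \eqref{eq:N}, the map $\mathrm{id}\ot\iota$ is injective on $\gr_x$, with cokernel $\alpha_r\gr_{xs}$. This gives (2). In (1) we have $\gr_{xs}M=0$, so both sides are acyclic at $x$. At $xs$ the map is the identity of $v_s^{-1}N(M)=v_s^{-1}\gr_xM$.
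\end{proof}

For a reduced expression $w=s_{i_1}\cdots s_{i_p}$, put $\nabla_w=\nabla_{s_{i_1}}\ot\cdots\ot\nabla_{s_{i_p}}$. Lemmas \ref{lem:qis} and \ref{lem:nabla}(1) give a layerwise quasi-isomorphism
\begin{equation}\label{eq:standard}
\nabla_w\to v_w^{-1}R_w.
\end{equation}
So $\nabla_w$ represents $v_w^{-1}R_w$, and it is independent of the reduced expression. The braid relations follow. We obtain an invertible object $F(\beta)\in\KC$ for each $\beta\in\Br_n$, well-defined up to isomorphism, with $F(\sigma_i)=\nabla_{s_i}$ and $F(\beta\beta')\cong F(\beta)\ot F(\beta')$.

\subsection{A formula for sections}

\begin{lemma}\label{lem:formula}
For $Y\in\KC$ and $u,u'\in W$, the complexes of left $R$-modules
\[ \Gamma(\nabla_u\ot Y\ot\nabla_{u'})\qquad\text{and}\qquad v_{u'}v_u^{-1}\,\gr_{u'^{-1}}(R_u\ot Y) \]
are quasi-isomorphic.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:nabla}(2) once for each letter of a reduced expression of $u'$, starting from the right. This gives $v_{u'}\gr_{u'^{-1}}(\nabla_u\ot Y)$. Now use \eqref{eq:standard} and Lemma \ref{lem:qis}.
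\end{proof}

\section{Jucys--Murphy complexes}

\subsection{Grassmannian lattices}

Let $0\le k\le n$. Inside $\bigoplus_{|I|=k}R_{t_I}$, consider the $R$-algebra generated by the functions $I\mapsto f(x_i:i\in I)$, where $f$ is a symmetric polynomial in $k$ variables. We define $E_{k,n}$ to be this algebra, shifted by $v_0^{-k}v_1^{k(k+1)-2kn}$. For other values of $k$ we put $E_{k,n}=0$.

Let $\Lambda$ and $\Lambda_k$ be the invariants of $S_n$ and of $S_k\times S_{n-k}$ in $\Bbbk[x_1,\dots,x_n]$. The ring $\Lambda_k$ is free over $\Lambda$, and its graded rank is the Gaussian binomial coefficient ${n\brack k}$ in the variable $v_1^2$. Our algebra is a quotient of $\Lambda_k\ot_\Lambda R$ of the same rank, so the two agree. Every $t_I$ with $|I|=k$ acts on $R$ by $\theta^k$. Hence $E_{k,n}$ is a lattice, and up to shift
\begin{equation}\label{eq:Ek}
E_{k,n}=\Lambda_k\ot_\Lambda R_{\theta^k}.
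\end{equation}

\begin{prop}\label{prop:E}
The lattices $E_{k,n}$ and $E_{k,n}[x_{n+1}]$ are good. There is a sequence of good lattices
\begin{equation}\label{eq:ses}
0\to E_{k,n}[x_{n+1}]\to E_{k,n+1}\to E_{k-1,n}[x_{n+1}]\ot v_{t_{n+1}}^{-1}R_{t_{n+1}}\to0
\end{equation}
which is exact on every $\gr_w$.
\end{prop}

\begin{proof}
We check (G1) for $E_{k,n}$. Distinct subsets $I$ and $I'$ give distinct characters of the algebra modulo $\fp$, unless $\fp=(x_i+x_j)$ and $I'$ is obtained from $I$ by exchanging $i$ and $j$. So the localization splits into copies of $\OC$, which are models, and summands supported on such pairs.

Take such a pair, with $i<j$, $i\in I$ and $j\in I'$. All our functions have congruent values at $I$ and $I'$ modulo $\pi$, and the two values of $\sum_{m\in I}x_m$ differ by exactly $\pi$. So the summand is $\{(f,g)\mid f\equiv g\bmod\pi\}$. In the ordinary root system, $t_I$ permutes the two positive roots $\mathbf e_j\pm\mathbf e_i$. Hence $t_I$ has coordinates $(0,0)$, and $t_{I'}=t_it_jt_I$ has coordinates $(1,1)$. The summand is the diagonal model. The same argument applies to $E_{k,n}[x_{n+1}]$.

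Next we construct \eqref{eq:ses}. Restriction to the subsets containing $n+1$ maps $E_{k,n+1}$ onto the right-hand term. Restriction to the other subsets maps it onto a shift of $E_{k,n}[x_{n+1}]$. The function
\[ I\mapsto\prod_{i\in I}(x_{n+1}+x_i) \]
lies in our algebra and has degree $v_1^{2k}$. It vanishes exactly when $n+1\in I$. Multiplication by it defines an injection of the left-hand term into the kernel of the first restriction. The shifts were chosen so that both maps preserve degree; see \eqref{eq:lengths}. The identity ${n+1\brack k}=v_1^{2k}{n\brack k}+{n\brack k-1}$ shows that the sequence is exact. In particular the left-hand term is $\Gamma_{W_n}E_{k,n+1}$.

We prove (G2) by induction on $n$. If $E_{k,n}$ is good then so is $E_{k,n}[x_{n+1}]$. The right-hand term of \eqref{eq:ses} is then good by \eqref{eq:lengths} and Proposition \ref{prop:Bs}(2). Take a refinement of $W_{n+1}$ in which $W_n$ comes first. The layers of $E_{k,n+1}$ at elements of $W_n$ are those of the left-hand term, and its other layers are those of the right-hand term. This proves (G2). With Lemma \ref{lem:layers}, it also proves exactness on each $\gr_w$.
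\end{proof}

\begin{lemma}\label{lem:central}
For each simple reflection $s$, the complexes of lattices $E_{k,n}\ot\nabla_s$ and $\nabla_s\ot E_{k,n}$ are isomorphic.
\end{lemma}

\begin{proof}
Let $B$ be $R$ or $B_s$. The ring $\Lambda$ acts on $B$ in the same way from both sides. By \eqref{eq:Ek}, up to shift,
\[ E_{k,n}\ot B=\Lambda_k\ot_\Lambda(R_{\theta^k}\ot B),\qquad B\ot E_{k,n}=\Lambda_k\ot_\Lambda(B\ot R_{\theta^k}). \]
The automorphism $\theta$ commutes with $s$ and fixes $\alpha_s$. So it acts coordinatewise on $B$, and it commutes with $\iota$. The formula $1\ot m\mapsto\theta^k(m)\ot1$ defines a bimodule isomorphism $R_{\theta^k}\ot B\to B\ot R_{\theta^k}$ compatible with $\iota$.

It remains to compare the decompositions. Over $Q$, both sides split according to a component $w$ of $B$ and a subset $I$. Here $I$ records that $\Lambda_k$ acts by evaluation at the variables indexed by $I$, acting on the left. In $E_{k,n}\ot B$ this piece is placed at $t_Iw$. In $B\ot E_{k,n}$ it is placed at $wt_{I'}$, where $w$ takes $I'$ to $I$ up to signs. These two elements of $W$ are equal.
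\end{proof}

\subsection{The complexes $P_k$}

\begin{thm}\label{thm:P}
Each $E_{k,n}$ is represented by a complex $P_{k,n}\in\KC_n$. We have
\[ P_{k,n}\ot F(\beta)\cong F(\beta)\ot P_{k,n}\qquad(\beta\in\Br_n). \]
With $L=\nabla_{t_{n+1}}$, there are distinguished triangles in $\KC_{n+1}$
\begin{subequations}
\begin{align}
P_{k,n}[x_{n+1}]\to P_{k,n+1}&\to P_{k-1,n}[x_{n+1}]\ot L\to,\label{eq:right}\\
P_{k,n}[x_{n+1}]\to P_{k,n+1}&\to L\ot P_{k-1,n}[x_{n+1}]\to.\label{eq:left}
\end{align}
\end{subequations}
\end{thm}

\begin{proof}
We construct layerwise quasi-isomorphisms $P_{k,n}\to E_{k,n}$ by induction on $n$, starting from $P_{0,0}=R$. Write \eqref{eq:ses} as $0\to M'\to M\to M''\to0$, and put
\[ P'=P_{k,n}[x_{n+1}],\qquad P''=P_{k-1,n}[x_{n+1}]\ot L. \]
By induction there is a layerwise quasi-isomorphism $P'\to M'$. By induction, Lemma \ref{lem:qis}, Lemma \ref{lem:nabla}(1) and \eqref{eq:lengths}, there is one $P''\to M''$.

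By Proposition \ref{prop:E}, the map $\operatorname{Cone}(M'\to M)\to M''$ is a layerwise quasi-isomorphism. By Lemma \ref{lem:qis}, the map $P''\to M''$ lifts to this cone, and the resulting map $P''\to M'[1]$ lifts to a map $P''\to P'[1]$. Complete the latter to the triangle \eqref{eq:right}; this defines $P_{k,n+1}$. The axioms of a triangulated category provide a map $P_{k,n+1}\to M$ fitting into a morphism of triangles. It is a layerwise quasi-isomorphism by the five lemma. By Lemma \ref{lem:qis}, $P_{k,n+1}$ represents $M$.

The complexes $P_{k,n}\ot\nabla_s$ and $\nabla_s\ot P_{k,n}$ represent the two complexes of Lemma \ref{lem:central}. They are therefore isomorphic, and so $P_{k,n}$ commutes with every $F(\beta)$.

Finally, exchange the left and right actions of $R$, and replace $w$ by $w^{-1}$ in the decomposition. This is an involution of the category of lattices which reverses tensor products. Up to isomorphism it fixes $B_s$, $\nabla_s$ and $E_{k,n}$, the last by \eqref{eq:Ek}. Hence it fixes $P_{k,n}$, and it fixes $L$ because $t_{n+1}$ is an involution. It turns \eqref{eq:right} into \eqref{eq:left}.
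\end{proof}

\section{The link invariant}\label{sec:link}

\begin{defn}
For $\beta\in\Br_n$, let
\[ \HH^{i,k,l}(\beta)=H^i\,\Gamma\bigl(F(\beta)\ot P_{k,n}\ot P_{l,n}\bigr). \]
\end{defn}

This is the cohomology of a bounded complex of finitely generated graded $R$-modules, so it has the finiteness properties stated in Theorem \ref{thm:main}.

From now on we omit the symbol $\ot$ between objects of $\KC$. If $G\in\KC$ is invertible, then $\Hom^\bullet(R,GZ)$ and $\Hom^\bullet(R,ZG)$ both compute maps from $G^{-1}$ to $Z$. Thus, as graded vector spaces,
\begin{equation}\label{eq:cyclic}
H^*\Gamma(GZ)\cong H^*\Gamma(ZG).
\end{equation}
Since $P_{k,n}$ and $P_{l,n}$ commute with braids, \eqref{eq:cyclic} shows that $\HH^{i,k,l}(\beta)$ depends only on the conjugacy class of $\beta$.

\begin{prop}\label{prop:markov}
For $\beta\in\Br_n$ we have
\[ \HH^{i,k,l}(\beta\sigma_n)\cong v_1^{-1}\HH^{i,k-1,l-1}(\beta),\qquad
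\HH^{i,k,l}(\beta\sigma_n^{-1})\cong v_1^{-1}\HH^{i-1,k,l}(\beta). \]
\end{prop}

\begin{proof}
We work in $\KC_{n+1}$, with $s=s_n$ and $L=\nabla_{t_{n+1}}$. We begin with two facts about an object $Y=Y_0[x_{n+1}]$, where $Y_0\in\KC_n$.

First, $R_u\ot Y$ is supported on $uW_n$. By Lemma \ref{lem:formula},
\begin{equation}\label{eq:vanish}
\Gamma(\nabla_uY\nabla_{u'})\text{ is acyclic unless }u'u\in W_n.
\end{equation}

Second, we claim that
\begin{equation}\label{eq:cone}
H^*\Gamma(YC_s)\cong H^*\Gamma(LYLC_s)\cong v_1^{-1}H^*\Gamma(Y_0).
\end{equation}
Indeed $\Gamma(Y)=\Gamma(Y_0)[x_{n+1}]$. The element $t_{n+1}$ is the minimum of $t_{n+1}W_n$, and it fixes every $x_j$. So Lemma \ref{lem:formula} identifies $\Gamma(LYL)$ with $\Gamma(Y)$, up to quasi-isomorphism of complexes of $\Bbbk[x_1,\dots,x_{n+1}]$-modules. The left and right actions of $R$ agree on $\Gamma$. Hence tensoring with $C_s$ takes the cone of $x_n+x_{n+1}$ and shifts by $v_1^{-1}$. This element acts injectively on $\Gamma(Y_0)[x_{n+1}]$, with cokernel $\Gamma(Y_0)$. This proves \eqref{eq:cone}.

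Now let $G$ be $\nabla_s$ or $\Delta_s$. By Theorem \ref{thm:P}, we must compute the cohomology of
\[ \Gamma\bigl(P_{k,n+1}\,F(\beta)\,P_{l,n+1}\,G\bigr). \]
Apply \eqref{eq:left} to $P_{k,n+1}$ and \eqref{eq:right} to $P_{l,n+1}$. This exhibits our complex as an iterated extension of the four complexes
\[ D_{cd}=\Gamma\bigl(L^c\,Y_{cd}\,L^d\,G\bigr),\qquad Y_{cd}=\bigl(P_{k-c,n}\,F(\beta)\,P_{l-d,n}\bigr)[x_{n+1}],\qquad c,d\in\{0,1\}. \]
We show that three of them are acyclic. Since $t_{n+1}=st_ns$ with lengths adding, we have $L\Delta_s\cong\nabla_{st_n}$ and $\Delta_sL\cong\nabla_{t_ns}$. An element of $W_{n+1}$ which takes $n+1$ to $\pm n$ is not in $W_n$, and this is why \eqref{eq:vanish} applies in each case below.

{\bf Case 1}: $G=\Delta_s$. The complexes $D_{c1}=\Gamma(L^cY_{c1}\nabla_{st_n})$ are acyclic by \eqref{eq:vanish}. By \eqref{eq:cyclic}, $D_{10}$ has the cohomology of $\Gamma(\nabla_{t_ns}Y_{10})$, which is acyclic. This leaves $D_{00}=\Gamma(Y_{00}\Delta_s)$. As $\Gamma(Y_{00}\nabla_s)$ is acyclic, the triangle \eqref{eq:skein} gives
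\[ H^i(D_{00})\cong H^{i-1}\Gamma(Y_{00}C_s). \]
By \eqref{eq:cone}, this is $v_1^{-1}\HH^{i-1,k,l}(\beta)$.

{\bf Case 2}: $G=\nabla_s$. The complexes $D_{c0}=\Gamma(L^cY_{c0}\nabla_s)$ are acyclic by \eqref{eq:vanish}. By \eqref{eq:cyclic}, $D_{01}$ has the cohomology of $\Gamma(\nabla_sY_{01}L)$, which is acyclic. This leaves $D_{11}=\Gamma(LY_{11}L\nabla_s)$. We saw in Case 1 that $\Gamma(LY_{11}L\Delta_s)$ is acyclic, so \eqref{eq:skein} gives
\[ H^i(D_{11})\cong H^i\Gamma(LY_{11}LC_s). \]
By \eqref{eq:cone}, this is $v_1^{-1}\HH^{i,k-1,l-1}(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Conjugation changes neither the homology nor $\nu$. By Proposition \ref{prop:markov}, the two stabilizations shift the homology by $v_1^{-1}ab$ and by $v_1^{-1}T$. They multiply $\nu$ by the inverses of these monomials. The Markov theorem of \S\ref{subsec:GL} completes the proof.
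\end{proof}

\section{The Euler characteristic}\label{sec:euler}

Let $\tau$ be the standard trace on $H_n$. Thus $\tau(\delta_x\delta_w)$ is $1$ if $xw=1$, and is $0$ otherwise. The Jucys--Murphy elements $J_i=\delta_{t_i}$ commute with each other, and symmetric polynomials in $J_1,\dots,J_n$ are central in $H_n$ \cite{AK}. Put
\[ p(J)=(1+aJ)(1+bJ),\qquad \zeta_n=\prod_{i=1}^np(J_i). \]

\begin{lemma}\label{lem:chi}
For $\beta\in\Br_n$ we have
\[ \sum_{i,k,l}(-1)^ia^kb^l\gdim\HH^{i,k,l}(\beta)=\gdim R\cdot\tau(\beta\zeta_n). \]
\end{lemma}

\begin{proof}
In the Grothendieck ring of $\KC_n$, the triangle \eqref{eq:skein} gives $[\nabla_s]-[\nabla_s]^{-1}=v_s^{-1}-v_s$. Together with the braid relations, this defines an algebra homomorphism $H_n\to K_0(\KC_n)$ with $\delta_w\mapsto[\nabla_w]$. By \eqref{eq:right} and induction, it sends the elementary symmetric polynomial $e_k(J_1,\dots,J_n)$ to $[P_{k,n}]$.

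The graded Euler characteristic of $\Gamma$ is a linear form on $K_0(\KC_n)$. By \eqref{eq:standard}, its value on $[\nabla_w]$ is $\gdim R$ if $w=1$, and is $0$ otherwise. So it pulls back to $\gdim R\cdot\tau$. Finally, $\zeta_n=\sum_{k,l}a^kb^le_ke_l$.
\end{proof}

\begin{prop}\label{prop:trace}
With $z$ and $y$ as in \eqref{eq:zy}, we have $\tr(h)=(1+ab)^{-n}\tau(h\zeta_n)$ for all $h\in H_n$.
\end{prop}

\begin{proof}
The right-hand side is a trace on $H_n$, because $\zeta_n$ is central. Let $\ptr\colon H_{n+1}\to H_n$ be the linear map which fixes $\delta_w$ for $w\in W_n$ and kills the other $\delta_w$. It is a map of $H_n$-bimodules, and $\tau\circ\ptr=\tau$. Write $J=J_{n+1}$. For $h\in H_n$ and $g\in H_{n+1}$,
\begin{equation}\label{eq:reduce}
\tau(hg\,\zeta_{n+1})=\tau\bigl(\zeta_nh\cdot\ptr(g\,p(J))\bigr).
\end{equation}
We claim that $\ptr(gJ^j)$ is given by the following table, where the row $g=\delta_n$ requires $n\ge1$ and $t'_0=\delta_0$.
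\[ \begin{array}{c|ccc}
g&j=0&j=1&j=2\\\hline
1&1&0&1\\
\delta_n&0&0&\xi_1\\
t'_n&0&1&\xi_0
\end{array} \]

An element of $H_n$ is determined by its pairings under $\tau$ with the $\delta_x$, $x\in W_n$. The product $\delta_x\delta_u$ is a combination of basis elements indexed by $W_nu$. Using this and \eqref{eq:lengths}, we get
\begin{equation}\label{eq:ptr}
\ptr(J^2)=1,\qquad \ptr(\delta_uJ)=0\quad\text{for }u\notin W_nt_{n+1}.
\end{equation}
This gives the first row and the first two entries of the second. For the last entry of the second row, use $\delta_n=\delta_n^{-1}+\xi_1$ and $\delta_n^{-1}J=\delta_{t_ns_n}$.

For the third row, let $D=\delta_n\cdots\delta_1$ and $D'=\delta_1\cdots\delta_n$. Then
\[ t'_n=D\delta_0D^{-1},\qquad J=D\delta_0D',\qquad t'_nJ=\bigl((t'_n)^{-1}+\xi_0\bigr)J=DD'+\xi_0J. \]
The element $t'_n$ is a combination of $\delta_w$ with $w\in s_n\cdots s_1s_0\,S_{n+1}$. Each such $w$ takes a positive index to $-(n+1)$, so $\ptr(t'_n)=0$. For $x\in W_n$ we have $\delta_xD=\delta_{xs_n\cdots s_1}$, so $\ptr(DD')=1$. This gives $\ptr(t'_nJ)=1$. Finally, $DD'$ is a combination of $\delta_u$ with $u\in S_{n+1}$. So \eqref{eq:ptr} gives $\ptr(t'_nJ^2)=\xi_0$.

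By the table, $\ptr(g\,p(J))$ equals $1+ab$, $ab\,\xi_1$ and $a+b+ab\,\xi_0$ for $g=1,\delta_n,t'_n$ respectively. By \eqref{eq:reduce}, the traces $(1+ab)^{-n}\tau(-\,\zeta_n)$ are compatible as $n$ varies and satisfy the conditions which characterize $\tr$ in \S\ref{subsec:GL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We have $\gdim R=(1-v_1^2)^{-n}(1-v_0^2)^{-2}$. By Lemma \ref{lem:chi} and Proposition \ref{prop:trace}, at $T=-1$,
\[ \PC(\beta)=\frac{1+ab}{(1-v_1^2)(1-v_0^2)^2}\left(\frac{1+ab}{\xi_1\,T^{1/2}(ab)^{1/2}}\right)^{n-1}\sqrt\lambda^{\,\omega(\beta)}\,\tr(\beta). \]
By \eqref{eq:zy}, the expression in parentheses is $(z\sqrt\lambda)^{-1}$. Compare with \eqref{eq:X}.
\end{proof}

\section{An example: braids on one strand}

Let $n=1$ and $\nabla=\nabla_{s_0}$. Then $P_{0,1}=R$ and $P_{1,1}=\nabla$, so
\[ \HH^{i,k,l}(\sigma_0^m)=H^i\,\Gamma(\nabla^{m+k+l}). \]
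Lemma \ref{lem:formula} shows that $\Gamma(\nabla)$ is acyclic and that $\Gamma(\nabla^2)$ is quasi-isomorphic to $R$. The triangle \eqref{eq:skein} then shows that $\Gamma(\nabla^3)$ is quasi-isomorphic to $v_0^{-1}R/(\alpha)$.

For the unknot we get $\PC(1)=(1+ab)\gdim R$. The closure of $\sigma_0$ is the core of the solid torus. Its homology is $R$ for $(k,l)=(1,0)$ and $(0,1)$, and $v_0^{-1}R/(\alpha)$ for $(k,l)=(1,1)$. Thus
\[ \PC(\sigma_0)=(a+b+ab\,\xi_0)\gdim R=y\,\PC(1), \]
as it should be.

For $\sigma_0^2$ there is already cancellation in the Euler characteristic. The triangle \eqref{eq:skein} gives an exact sequence of $R$-modules
\[ 0\to\HH^{-1,1,1}(\sigma_0^2)\to R/(\alpha)\to R\to\HH^{0,1,1}(\sigma_0^2)\to v_0^{-2}R/(\alpha)\to0. \]
The map $R/(\alpha)\to R$ must vanish. So there are classes in the same internal degree in both cohomological degrees $-1$ and $0$.

The homology of the core lives partly in degrees with $k\ne l$. This reflects a general bound. Note that the shift by $\nu$ does not change $k-l$.

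\begin{cor}
Suppose $\HH^{i,k,l}(\beta)\ne0$. Then every braid word whose closure is isotopic to that of $\beta$ contains at least $|k-l|$ letters $\sigma_0^{\pm1}$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}(1), it suffices to treat a word for $\beta$ itself. Suppose it has $m$ letters $\sigma_0^{\pm1}$. Then the terms of $F(\beta)$ are supported on signed permutations with at most $m$ negative entries. By \eqref{eq:right} and \eqref{eq:lengths}, $P_{k,n}$ is an iterated extension of the $\nabla_{t_I}$ with $|I|=k$. So $\Gamma(\nabla_{t_I}F(\beta)\nabla_{t_{I'}})$ fails to be acyclic for some $I$ and $I'$ of sizes $k$ and $l$. By Lemma \ref{lem:formula}, $t_It_{I'}$ lies in the support of $F(\beta)$. It has at least $|k-l|$ negative entries.
\end{proof}

\end{document}
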